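\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NI}{{\noindent}}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sk}{Sk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{guess}[theorem]{Conjecture}

\begin{document}

\title[Bounded non-Hamiltonian symplectomorphisms]{Bounded non-Hamiltonian
symplectomorphisms of blow-ups of the 4-torus and the K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension four, boundedness in the sense of Lalonde and
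Polterovich does not characterize Hamiltonian diffeomorphisms among
symplectomorphisms. A projective surface, the two-point blow-up of a
4-torus, has a smoothly trivial symplectomorphism of infinite order in the
symplectic mapping class group whose commutators with all Hamiltonian
diffeomorphisms are uniformly Hofer-small. There are also simply connected
examples. The main ingredient is that the Hofer distance vanishes
identically on the orbit of a Lagrangian plane with a stabilized concave
end.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $(M,\omega)$ be a closed connected symplectic manifold, and let $\rho$
be the Hofer norm on $\Ham(M,\omega)$. Conjugation by any
$\phi\in\Symp(M,\omega)$ is an isometry of $\Ham(M,\omega)$. Lalonde and
Polterovich \cite{LP} measured its distance from the identity isometry by
$$r(\phi):=\sup\{\rho([\phi,f])\mid f\in\Ham(M,\omega)\},\qquad
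[\phi,f]=\phi f\phi^{-1}f^{-1}.$$

\begin{definition}
A symplectomorphism $\phi$ is bounded if $r(\phi)$ is finite. The bounded
symplectomorphisms form a group $BI(M,\omega)$, and
$BI_0(M,\omega):=BI(M,\omega)\cap\Symp_0(M,\omega)$.
\end{definition}

The function $r$ is symmetric and subadditive, and $r\leqslant2\rho$ on
$\Ham(M,\omega)$. Thus $\Ham\subset BI_0\subset BI$, and the basic problem
is whether Hofer's geometry recognizes the Hamiltonian diffeomorphisms in
this way. For the identity component, the following answer was proposed in
\cite{LP}.

\begin{guess}[Bounded isometry conjecture]\label{bic}
$BI_0(M,\omega)=\Ham(M,\omega)$.
\end{guess}

Lalonde and Polterovich established this for surfaces and for products of
surfaces of positive genus. Further products were treated by Lalonde and
Pestieau \cite{LPe}, the Kodaira-Thurston manifold and all linear 4-tori by
Han \cite{Ha}, and other special classes by Campos-Apanco and Pedroza
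\cite{CP,Pe}. All these results are positive, and we know of no closed
manifold in the literature for which even the larger group $BI$ differs
from $\Ham$. We show that $BI\ne\Ham$ already for K\"ahler surfaces.

\begin{theorem}\label{torus}
For every $k\geqslant1$ there are a projective surface $M$, obtained by
blowing up an abelian surface at $k+1$ points, a K\"ahler form $\omega$ on
$M$, and a subgroup $G\cong\Z^k$ of $\Symp(M,\omega)$ such that:
\begin{itemize}
\item[(i)] all elements of $G$ are smoothly isotopic to the identity, but
$G$ injects into $\pi_0\Symp(M,\omega)$;
\item[(ii)] for every $\phi\in G$ and $\ep>0$ there is
$g\in\Ham(M,\omega)$ with $r(g\phi)<\ep$.
\end{itemize}
In particular, $BI(M,\omega)/\Ham(M,\omega)$ contains $\Z^k$.
\end{theorem}

\begin{theorem}\label{k3}
The blow-up of the K3 surface at $k+1$ points has a symplectic form and a
group $G\cong\Z^k$ of symplectomorphisms satisfying {\rm(i)} and {\rm(ii)}.
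\end{theorem}

So on these manifolds $\Ham(M,\omega)$ has outer automorphisms which are
uniform limits of inner ones. Dimension four is the lowest possible: by
Moser's theorem and \cite{LP}, a bounded symplectomorphism of a closed
surface which is smoothly isotopic to the identity is Hamiltonian. We
stress that our examples lie outside $\Symp_0(M,\omega)$. They show that
Conjecture \ref{bic} extends neither to the full symplectomorphism group
nor to its smoothly trivial part, but they do not decide the conjecture as
stated.

Boundedness comes from a general flexibility theorem. Attach standard
Weinstein 1-handles to the 4-ball, and then standard 2-handles along a
Legendrian link, each component of which is a stabilization in the
complement of the others. We call the result $(W,\lambda)$, possibly
enlarged by a collar inside its completion, a \emph{stabilized Weinstein
domain}. A symplectomorphism $\psi$ supported in the interior of $W$ is
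\emph{exact} if $\psi^*\lambda-\lambda=dh$ with $h$ also supported in the
interior of $W$.

\begin{theorem}\label{weinstein}
Let $W$ be a stabilized Weinstein domain, symplectically embedded in a
closed symplectic $4$-manifold $(M,\omega)$. Let $\psi$ be an exact
symplectomorphism of $W$, extended to $M$ by the identity. Then for every
$\ep>0$ there is $g\in\Ham(M,\omega)$ with $r(g\psi)<\ep$. In particular
$\psi$ is bounded.
\end{theorem}

The generators of $G$ are Dehn twists along separating 3-tori. They are
modelled on the elliptic twists of Shevchishin and Smirnov \cite{SS}.
Smirnov \cite{Sm} has already found infinitely many smoothly trivial
symplectic mapping classes on blow-ups of irrational tori, and the idea of
detecting such classes by counting curves in families goes back to
Kronheimer \cite{Kr}. The main new point is therefore (ii). Its proof uses
the weightless sets of Usher \cite{U1,U2}. It also uses the fact that a
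Legendrian zigzag can be swept along a knot with a Hamiltonian of one sign,
as in Colin, Ferrand and Pushkar \cite{CFP}. See Nakamura \cite{Na} for
related energy estimates for loose Legendrians.

\bigskip

\NI \textbf{Organization of the paper:} Sections
\ref{distance}--\ref{linking} are preparatory. The first two show that
certain Lagrangian planes are weightless, and the other two introduce the
twists and the invariant which detects them. Theorem \ref{weinstein} is
proved in Section \ref{proofweinstein}, and Theorems \ref{torus} and
\ref{k3} in Section \ref{prooftorus}. Section \ref{identity} returns to the
identity component.

\section{The Hofer distance between Lagrangians}\label{distance}

We use the convention $\iota(X_H)\omega=dH$, write $\phi_H^t$ for the flow
of $H$, and put $\osc=\max-\min$. In this section and the next, $N$ is a
symplectic 4-manifold without boundary and $L\subset N$ is a properly
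embedded Lagrangian surface diffeomorphic to $\R^2$.

For $f\in\Ham_c(N)$, the norm $\rho(f)$ is the infimum of
$\int_0^1\osc H_t\,dt$ over compactly supported $H$ with $\phi_H^1=f$. The
formula
$$\delta(L',L''):=\inf\{\rho(f)\mid f\in\Ham_c(N),\ f(L')=L''\}$$
defines a $\Ham_c(N)$-invariant pseudo-distance on the orbit of $L$. Its
analogue for closed Lagrangians in closed manifolds is nondegenerate by
Chekanov \cite{Ch}. Following \cite{U1}, we call $L$ \emph{weightless} if
$\delta$ vanishes identically.

\begin{lemma}[Usher \cite{U2}]\label{restrict}
For every compactly supported $H$,
$$\delta(L,\phi_H^1L)\leqslant\int_0^1\osc\big(H_t|_{\phi_H^tL}\big)\,dt.$$
\end{lemma}

\begin{proof}
Choose smooth functions $m_-(t)<m_+(t)$ such that the interval
$H_t(\phi_H^tL)$ lies in $(m_-,m_+)$ and has its endpoints within $\ep$ of
$m_\pm$. This interval contains $0$, because $L$ is closed and noncompact.
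Let $\chi_t:\R\to[m_--\ep,m_++\ep]$ be a smooth family of functions equal
to the identity on $[m_-,m_+]$. Then $\chi_t\circ H_t$ is compactly
supported and moves $L$ exactly as $H_t$ does. Let $\ep\to0$.
\end{proof}

We call the right hand side the \emph{length of the isotopy along $L$}. The
infinitesimal version of $\delta$ is
$$\nu(F):=\limsup_{t\to0+}\frac{\delta(L,\phi_F^tL)}{t},\qquad
F\in C_c^\infty(N).$$

\begin{lemma}\label{seminorm}
The function $\nu$ depends only on $F|_L$ and defines a seminorm on
$C_c^\infty(L)$. It satisfies $\nu\leqslant\osc$ and is invariant under
compactly supported isotopies of $L$.
\end{lemma}

\begin{proof}
The invariance of $\delta$ gives $\delta(L,f^{-1}L)=\delta(L,fL)$ and
$\delta(L,fgL)\leqslant\delta(L,fL)+\delta(L,gL)$. The Hofer distance
between $\phi_F^t\phi_G^t$ and $\phi_{F+G}^t$ is $O(t^2)$. Hence $\nu$ is a
seminorm. Lemma \ref{restrict} gives $\nu(F)\leqslant\osc(F|_L)$, so $\nu$
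descends to $C_c^\infty(L)$. Finally, a compactly supported isotopy of $L$
extends to an isotopy in $\Ham_c(N)$ preserving $L$, and conjugation by
this extension does not change $\nu$.
\end{proof}

A \emph{bump} is a function $b\in C_c^\infty(L)$ with
$0\leqslant b\leqslant1$ which equals $1$ on a nonempty open set. The value
of $\nu$ on a single bump controls the whole pseudo-distance.

\begin{lemma}\label{improve}
For every bump $b$ we have $\delta\leqslant\nu(b)\,\delta$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:bump}
\nu(u)\leqslant\nu(b)\osc u\qquad\mbox{for all }u\in C_c^\infty(L).
\end{equation}
Fix $u$. Since $\nu\leqslant\osc$, the Hahn-Banach and Riesz theorems give
a finite signed measure $\sigma$ on $L$ with
$$\int u\,d\sigma=\nu(u),\qquad
\Big|\int u'\,d\sigma\Big|\leqslant\nu(u')\ \mbox{ for all }
u'\in C_c^\infty(L).$$
Let $\sigma=\sigma_+-\sigma_-$ be its Jordan decomposition. As
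$\min u\leqslant0\leqslant\max u$, it is enough to show that
$\sigma_\pm(L)\leqslant\nu(b)$. By symmetry we consider only $\sigma_+$.

Let $\eta>0$. The measures $\sigma_\pm$ are mutually singular, so some open
set has $\sigma_+$-measure greater than $\sigma_+(L)-\eta$ and
$\sigma_-$-measure less than $\eta$. By the Vitali-Besicovitch covering
theorem, the same inequalities hold for a finite union of disjoint closed
discs in this set. Join these discs by disjoint bands to form one smooth
closed disc $\Delta$. A band contains any number of disjoint parallel
bands, so we can keep $\sigma_-(\Delta)<\eta$. Choose a slightly larger
disc $\Delta'$ with $\sigma_-(\Delta')<\eta$. By the disc theorem there is
a compactly supported isotopy of $L$ ending at a map $g$ such that
$b\circ g$ equals $1$ on $\Delta$ and is supported in $\Delta'$. Then
$$\nu(b)=\nu(b\circ g)\geqslant\int b\circ g\,d\sigma
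\geqslant\sigma_+(L)-2\eta.$$
This proves (\ref{eq:bump}).

Now let $H$ be compactly supported. The function
$d(t)=\delta(L,\phi_H^tL)$ is Lipschitz. The map
$(\phi_H^t)^{-1}\phi_H^{t+s}$ is at Hofer distance $O(s^2)$ from the
time-$s$ map of the autonomous Hamiltonian $H_t\circ\phi_H^t$. Therefore,
for almost all $t$,
$$d'(t)\leqslant\nu(H_t\circ\phi_H^t)\leqslant\nu(b)\osc H_t.$$
Integrate, and take the infimum over all $H$ with a given value of
$\phi_H^1L$.
\end{proof}

\NI \textbf{Observation A.} If $\nu(b)<1$ for one bump $b$, then $L$ is
weightless.

\section{The zigzag end}\label{zigzag}

Give the box $P=\{|x|<8,\ |y|<1,\ |z|<1\}$ the contact form $dz-y\,dx$. A
\emph{zigzag} is an embedded Legendrian arc $\Lambda\subset P$ which is the
$x$-axis over $|x|\geqslant1$, is compact over $|x|\leqslant1$, and
satisfies
$$y<0,\quad |z|<1/2\qquad\mbox{over }|x|<1.$$

A stabilization of the $x$-axis can be drawn in this way. Its front
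descends gently to a right cusp, climbs back along a steeper branch to a
left cusp above the axis, and then descends to the axis. All three branches
have small negative slope. The two possible stabilizations are exchanged by
the contactomorphism $(x,y,z)\mapsto(-x,-y,z)$. Hence every stabilized
Legendrian knot meets some contact embedded copy of $\overline P$ in a
zigzag.

\begin{definition}
The plane $L\subset N$ has a zigzag end if, for some $v_*>0$, there is a
symplectic embedding of $\big((0,v_*)\times P,\ d(v(dz-y\,dx))\big)$ into
$N$ under which the preimage of $L$ is $(0,v_*)\times\Lambda$, with
$\Lambda$ a zigzag.
\end{definition}

\begin{prop}\label{weightless}
If $L$ has a zigzag end, then $L$ is weightless.
\end{prop}

Let $Q=(0,v_*)\times(-8,8)$, with coordinates $q=(v,x)$. Setting $p_v=z$
and $p_x=vy$ identifies $(0,v_*)\times P$ with the open subset
$$\mathcal O=\{|p_v|<1,\ |p_x|<v\}$$
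of $(T^*Q,\,dq\wedge dp)$. The part of $L$ in $\mathcal O$ becomes
$$L_0=\{(v,x,z,vy)\mid(x,y,z)\in\Lambda\}.$$
It is proper over $Q$, and it is the zero section over $|x|\geqslant1$.

Choose $0<c_0<1$ with $y\leqslant-c_0$ on $\Lambda\cap\{|x|\leqslant1/2\}$,
and put
$$v_2=v_*/8,\qquad v_1=c_0v_2/4,\qquad I=(v_1/2,\,2v_2),$$
$$Q_1=I\times(-7,7),\qquad Q_0=I\times(2,7).$$
A Hamiltonian on $T^*Q$ is \emph{affine} if it has the form
$\langle p,\xi_t(q)\rangle+G_t(q)$, where the vector field $\xi_t$ and the
function $G_t$ have compact support in $Q_1$. The first term by itself
generates the cotangent lift of the flow of $\xi_t$. A function $G$ on the
base generates $(q,p)\mapsto(q,p-t\,dG)$. Since $L_0$ is the zero section
over $Q_0$, we may regard $Q_0$ as a subset of $L$.

\begin{lemma}\label{shortcut}
There are a bump $b\in C_c^\infty(Q_0)$, a number $T>0$ and an affine
Hamiltonian $H$ such that $\phi_H^1=\phi_b^T$ and the length of
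$\{\phi_H^t\}$ along $L_0$ is less than $T$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a curve along which all momenta are positive.} Let
$\gamma_0:\R/\Z\to Q_1$ be the boundary of the rectangle
$[v_1,v_2]\times[-3/2,3/2]$, with its corners rounded in $\{|x|>1\}$.
Orient it so that $x$ decreases along the side $v=v_2$. Every $p\in L_0$
over $\gamma_0(t)$ satisfies $\langle p,\dot\gamma_0(t)\rangle\geqslant
m(t)$, where
$$m=\begin{cases}
c_0v_2|\dot x|&\mbox{on }\{v=v_2,\ |x|\leqslant1/2\},\\
-v_1|\dot x|&\mbox{on }\{v=v_1,\ |x|\leqslant1\},\\
0&\mbox{elsewhere.}
\end{cases}$$
Since $\int m\,dt=c_0v_2-2v_1>0$, there is a smooth function of mean zero
which is everywhere less than $m$. It equals $(G\circ\gamma_0)'$ for some
$G\in C_c^\infty(Q_1)$.

Choose a compactly supported isotopy of $Q_1$ ending at a map $s$ which
equals $(v,x)\mapsto(v,x+4)$ near the rectangle. Let $\Sigma_t$,
$0\leqslant t\leqslant1$, be the flow of $G$ up to time one followed by the
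cotangent lift of this isotopy. Put $L_1=\Sigma_1(L_0)$ and
$\gamma=s\circ\gamma_0$. Then $\gamma$ lies in $Q_0$, and
\begin{equation}\label{eq:positive}
\langle p,\dot\gamma(t)\rangle>0\qquad\mbox{for all }
p\in L_1\cap T^*_{\gamma(t)}Q.
\end{equation}

\textbf{Step 2: a loop which is negative over one point.} Let
$q_0=\gamma(0)$, and let $\zeta\in C_c^\infty(Q_0)$ equal $1$ on the convex
hull of $\gamma$. Let $g_t$ be the time-one map of the vector field
$q\mapsto\zeta(q)(q_0-\gamma(t))$. This is a loop of diffeomorphisms based
at the identity, and $g_t(\gamma(t))=q_0$. Its generating vector field
therefore satisfies $\xi_t(q_0)=-dg_t(\dot\gamma(t))$.

The cotangent lift $\Phi_t$ of $g_t$ is generated by
$K_t=\langle p,\xi_t\rangle$. By (\ref{eq:positive}), $K_t<0$ at all points
of $\Phi_t(L_1)$ over $q_0$. By compactness there are a disc $O\subset Q_0$
around $q_0$ and constants $c,C>0$ such that, for all $t$,
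$$|K_t|\leqslant C\ \mbox{ on }\Phi_t(L_1),\qquad
K_t\leqslant-c\ \mbox{ on }\Phi_t(L_1)\cap T^*O.$$

\textbf{Step 3: the shortcut.} Choose a bump $b\in C_c^\infty(Q_0)$ with
$b\leqslant1/2$ outside $O$ and $b\geqslant1/2$ on the support of $\zeta$.
Put $a=2(C+c)$. The isotopy $\phi_b^{at}\Phi_t$ is generated by
$ab+K_t\circ\phi_b^{-at}$. On the moving image of $L_1$, this Hamiltonian
takes the values
$$a\,b(q)+K_t(q,p),\qquad(q,p)\in\Phi_t(L_1).$$
These values are nonnegative, since $ab\geqslant C$ wherever $K_t\ne0$.
They are at most $a-c$ over $O$, and at most $a/2+C=a-c$ elsewhere.

For a positive integer $n$, concatenate the three paths
$$\Sigma_t\ \ (0\leqslant t\leqslant1),\qquad
\phi_b^{at}\Phi_t\Sigma_1\ \ (0\leqslant t\leqslant n),\qquad
\phi_b^{an}\Sigma_{1-t}\ \ (0\leqslant t\leqslant1).$$
After reparametrization, the result is generated by an affine Hamiltonian
and ends at $\phi_b^{an}$. Its length along $L_0$ is at most
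$2\ell+n(a-c)$, where $\ell$ is the length of $\{\Sigma_t\}$ along $L_0$.
For large $n$ this is less than $T=an$.
\end{proof}

\NI \textbf{Proof of Proposition \ref{weightless}.} We use the concave end
to flatten the zigzag, which makes the shortcut available at arbitrarily
small times.

Given a small $\ep>0$, choose a diffeomorphism $f$ of $(0,v_*)$ which is
the identity near both ends and satisfies
$$f(v)=\ep v\ \mbox{ on }I,\qquad f(v)\leqslant v,\qquad 0<f'<2.$$
This is possible because $\sup I=v_*/4$. The maps $f_t=(1-t)\,id+tf$ obey
the same two inequalities. Hence the Lagrangians
$$\{(v,x,f_t'(v)z,f_t(v)y)\mid(x,y,z)\in\Lambda\},\qquad
0\leqslant t\leqslant1,$$
lie in $\mathcal O$. They are the images of $L_0$ under the cotangent lift
of an isotopy of $Q$ which preserves $x$, has compact support in
$\{|x|<2\}$, and equals $(f_t^{-1}(v),x)$ near $\{|x|\leqslant1\}$. Cut off
its Hamiltonian away from these Lagrangians. We obtain
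$\Theta_\ep\in\Ham_c(N)$, supported in $\mathcal O\cap\{|x|<2\}$, such that
$L^\ep:=\Theta_\ep(L)$ agrees in $\mathcal O\cap T^*Q_1$ with the fibrewise
rescaling $\ep L_0$.

Take $b,T,H$ from Lemma \ref{shortcut}, and write the length of
$\{\phi_H^t\}$ along $L_0$ as $\theta T$, where $\theta<1$. Fix
$\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near the zero section over
$\overline Q_1$. The function $F=\chi b\in C_c^\infty(N)$ is independent of
$\ep$ and restricts to the bump $b$ on $L$.

The flow of $H^\ep_t(q,p)=\ep H_t(q,p/\ep)$ is the fibrewise rescaling of
the flow of $H$. It ends at $\phi_b^{\ep T}$ and has length $\ep\theta T$
along $\ep L_0$. For small $\ep$, the part of $\ep L_0$ over $Q_1$ stays in
the interior of $\{\chi=1\}$ under this flow, and also under $\phi_b^t$ for
$t\leqslant\ep T$. Lemma \ref{restrict}, applied to $\chi H^\ep$, gives
$$\delta(L^\ep,\phi_F^{\ep T}L^\ep)\leqslant\ep\theta T.$$
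The supports of $F$ and $\Theta_\ep$ are disjoint, so $\Theta_\ep$ commutes
with the flow of $F$. The left hand side therefore equals
$\delta(L,\phi_F^{\ep T}L)$. Thus $\nu(b)\leqslant\theta<1$, and
Observation A applies. \qed

\section{The twist}\label{twist}

Let $\T^2=\C/\Z^2$ have area $1$. For $R>1$ put
$$U=\T^2\times\{w\in\C\mid\pi|w|^2\leqslant R\},\qquad\mu=\pi|w|^2.$$
The flow of $\mu$ rotates $w$ with period one. Let $B\subset\C^2$ be the
closed ball of capacity $1$, that is, of radius $1/\sqrt\pi$. Its capacity
equals the area of $\T^2$, but it fits in $U$ after tilting. This is a well
known trick; compare \cite{LMS}.

\begin{lemma}\label{ball}
For large $R$ there is a linear symplectic embedding of $B$ into the
interior of $U$.
\end{lemma}

\begin{proof}
The vectors $(2,0)$ and $(i/2,2)$ of $\C^2$ have symplectic product $1$. So
some linear symplectomorphism takes them to $(1,0)$ and $(i,0)$. They are
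orthogonal for the Euclidean product and have length at least $2$, which
exceeds the diameter of $B$. Hence the image of $B$ injects into
$\T^2\times\C$.
\end{proof}

Let $e:B\to{\rm int}\,U$ be any symplectic embedding, and let
$\widetilde U$ be the symplectic blow-up of $U$ along $e$. For $c>0$ and
small $\eta>0$, choose a smooth function $h_c$ with
$$h_c'=1\ \mbox{ on }(-\infty,c-2\eta],\qquad
h_c=0\ \mbox{ on }[c-\eta,\infty).$$
The \emph{twist at level $c$} is the time-one map of $h_c(\mu)$ on
$\{c-3\eta\leqslant\mu\leqslant c\}$, extended by the identity on both
sides. We take $\eta$ so small that the collar
$$U'=\{R-3\eta\leqslant\mu\leqslant R\}$$
misses $e(B)$, and let $\tau$ be the twist of $\widetilde U$ at level $R$.
A different choice of $\eta$ or $h_R$ changes $\tau$ by a compactly
supported Hamiltonian diffeomorphism.

\begin{lemma}\label{smooth}
The twist $\tau$ is smoothly isotopic to the identity, relative to a
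neighbourhood of $\partial\widetilde U$.
\end{lemma}

\begin{proof}
There is a diffeomorphism, equal to the identity on $U'$, from
$\widetilde U$ to the complex blow-up of $U$ at a point of
$\T^2\times\{0\}$. The flow of $h_R(\mu)$ lifts smoothly to the latter.
\end{proof}

\begin{prop}\label{compress}
There are a stabilized Weinstein domain $W\subset{\rm int}\,\widetilde U$
and an exact symplectomorphism $\psi$ of $W$ such that
$\tau\psi^{-1}\in\Ham_c({\rm int}\,\widetilde U)$.
\end{prop}

The proof relies on three known results. Let $Y\to\T^2$ be the
prequantization circle bundle. Its connection form $\alpha$ has Reeb flow
of period one, and $d\alpha$ is the pull-back of the area form. Then
$(Y,\ker\alpha)$ is the link of the simple elliptic singularity of degree
one, with its canonical contact structure.

\begin{itemize}
\item[(a)] (Bhupal-Ozbagci \cite{BO}; see also \cite{Ho}.) Stabilize once
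the attaching knot in Gompf's diagram \cite{Go} for $T^*\T^2$. The
resulting Weinstein domain $W_*$ is diffeomorphic to the disc bundle of
Euler number $-1$ over $\T^2$, and its boundary is contactomorphic to
$(Y,\ker\alpha)$.
\item[(b)] (\cite[Corollary 1.5]{MS} and \cite{Mc}.) A closed symplectic
4-manifold containing an embedded symplectic surface $S$ with $c_1(S)>0$,
other than an exceptional sphere, is a blow-up of a rational or ruled
surface. In a symplectic $S^2$-bundle over $\T^2$, the $J$-holomorphic
spheres in the fibre class form a fibration for every tame $J$.
\item[(c)] (McDuff-Opshtein \cite[Theorem 1.2.12 and Corollary
1.2.13]{MO}.) Let $S$ be an embedded surface in a blow-up of a rational or
ruled surface. Suppose that two cohomologous symplectic forms are joined by
a path of symplectic forms which are nondegenerate on $S$. Then they are
related by an isotopy preserving $S$.
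\end{itemize}

\begin{proof}[Proof of Proposition \ref{compress}]
Let $Z$ be the symplectic cut of $\widetilde U$ along its boundary. It is
the blow-up along $e$ of $\T^2\times S^2$, where $S^2$ has area $R$, and
${\rm int}\,\widetilde U$ is the complement of
$S_\infty=\T^2\times\{\infty\}$. We build a second model of the pair
$(Z,S_\infty)$ out of $W_*$.

\textbf{Step 1: the model.} By (a), after multiplying the Liouville form by
a small constant, the completion of $W_*$ has an end
$$([1/8,\infty)\times Y,\ \mu\alpha)$$
disjoint from $W_*$. Here we again write $\mu$ for the first coordinate;
its flow has period one. Let $W$ be the compact domain bounded by
$\{\mu=1/2\}$. It is a stabilized Weinstein domain.

Cutting at $\mu=R$ gives a closed symplectic manifold $V$ containing a
symplectic torus $S$ of area $R$ and self-intersection $1$. We have
$\chi(V)=0$. Also $b_1(V)=b_1(W_*)=2$, because the fibre of $Y$ is
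null-homologous. Hence $b_2(V)=2$. Since $c_1(S)=1$, (b) shows that $V$ is
an $S^2$-bundle over $\T^2$. Let $\Phi$ be the fibre class. The number
$S\cdot\Phi$ is positive by positivity of intersections, and it divides
$S\cdot S=1$. The form is exact off $S$, so its class is $R\,{\rm PD}(S)$.
Thus $\Phi$ has area $R$.

Trivialize $Y$ over a disc in $\T^2$ of area $a$, where $1-1/R<a<1$. In
action-angle coordinates, the part of $\{\mu>1/8\}\subset V$ over this disc
is
$$\{(w_1,w_2)\in\C^2\mid\pi|w_1|^2<a\mu,\ \mu>1/8\},\qquad
\mu=R-\pi|w_2|^2.$$
This set contains the closed round ball of capacity $R-1$, which lies in
$\{\mu\geqslant1\}$. Let $Z'$ be the blow-up of $V$ along this ball, with
exceptional class $E'$. The domain $W$ is untouched. The function $\mu$
descends to $Z'$ and still generates a circle action on
$\{\mu\geqslant1/8\}$. Its maximum set is the proper transform $S'$ of $S$,
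a torus of area $1$ and self-intersection $0$. The class $E=\Phi-E'$ is
exceptional, has area $1$, and satisfies $E\cdot S'=0$.

\textbf{Step 2: the pairs $(Z',S')$ and $(Z,S_\infty)$ are
symplectomorphic.} For a generic tame $J$ making $S'$ holomorphic, the
class $E$ is represented by an embedded $J$-sphere
\cite[Theorem 1.2.7]{MO}, necessarily disjoint from $S'$. Blow it down. By
(b), we get an $S^2$-bundle over $\T^2$ with symplectic fibres, in which
$S'$ is a symplectic section of self-intersection $0$ meeting the fibres
positively. Identify this bundle smoothly with $\T^2\times S^2$, respecting
the orientations of base and fibre, so that $S'$ becomes $S_\infty$.

We now have two symplectic forms on $\T^2\times S^2$, both positive on the
fibres and on $S_\infty$. Adding a positive multiple of the area form of
the base keeps each of them symplectic. When the multiple is large, the
segment between the two resulting forms is symplectic as well. So the two
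forms are deformation equivalent through forms positive on $S_\infty$.

The two blown-up balls can be shrunk in the complement of $S_\infty$. Small
balls there are isotopic, and can be carried along the deformation. We
obtain a diffeomorphism $(Z',S')\to(Z,S_\infty)$ which takes $\Phi$ and $E$
to the fibre class and the class of the blown-up ball, and under which the
two forms are deformation equivalent through forms positive on $S_\infty$.
Both forms have periods $1,R,1$ on the basis $S_\infty,\Phi,E$. By (c), the
pairs are symplectomorphic.

\textbf{Step 3: moving the twist.} On both sides $\mu$ generates a circle
action which rotates the normal bundle of the torus $\{\mu=R\}$ once. By
the uniqueness part of the symplectic neighbourhood theorem, we can isotope
the symplectomorphism so that the two functions $\mu$ agree near
$S_\infty$. Taking $\eta$ small, we may then regard $\tau$ as the twist at
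level $R$ in $Z'\setminus S'$.

Let $\psi$ be the twist at level $1/2$ in $Z'$. The function
$h_R(\mu)-h_{1/2}(\mu)$ vanishes near $S'$ and is constant near
$\{\mu=1/8\}$. So it extends by a constant to a compactly supported
Hamiltonian on $Z'\setminus S'$, and its time-one map is $\tau\psi^{-1}$.
Finally, $\psi$ is supported in the interior of $W$ and
$$\psi^*(\mu\alpha)-\mu\alpha=
d\big(h_{1/2}(\mu)-\mu\,h_{1/2}'(\mu)\big).$$
This primitive vanishes near $\partial W$ and is constant for
$\mu\leqslant1/2-2\eta$. Hence $\psi$ is exact.
\end{proof}

\section{The linking number}\label{linking}

In this section $(X,\omega)$ is a closed connected symplectic 4-manifold
with $[\omega]$ integral. We assume that $X$ contains a symplectic copy of
$U$, and that
\begin{itemize}
\item[$(*)$] either $\pi_2(X)=0$, or $(X,\omega)$ is deformation equivalent
to a K\"ahler K3 surface.
\end{itemize}
Let $A=[\T^2\times\{0\}]$, so that $\omega(A)=1$ and $c_1(A)=A\cdot A=0$.
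Let $\mathcal J$ be the contractible space of $\omega$-tame almost complex
structures. An \emph{$A$-curve} is a $J$-holomorphic sphere or torus in
class $A$, with any complex structure on the domain. Put
$$\mathcal U=\{(J,p)\in\mathcal J\times X\mid
\mbox{no $J$-holomorphic $A$-curve passes through }p\}.$$

Since $A$ has the least possible positive area, every $A$-curve is simple,
and a Gromov limit of $A$-curves has exactly one nonconstant component. In
particular $\mathcal U$ is open, and the usual transversality and
orientation theory for simple curves applies \cite{We}. The expected
dimension of the space of $A$-curves through $p$ is $-2$ for tori and $-4$
for spheres. So a generic path in $\mathcal J\times X$ stays in
$\mathcal U$, and $\mathcal U$ is path connected. Moreover, no spheres
through $p$ occur in generic families of dimension at most three, so in
such families the spaces of tori through $p$ are compact.

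Let $\ell$ be a loop in $\mathcal U$ whose projection to $X$ is
contractible. Fill it by a generic disc $(J_a,p_a)$ in
$\mathcal J\times X$. Define $\lk(\ell)$ to be the signed number of pairs
consisting of a parameter $a$ and a $J_a$-holomorphic torus in class $A$
with a marked point mapped to $p_a$.

\begin{lemma}\label{welldefined}
The integer $\lk(\ell)$ depends only on the free homotopy class of $\ell$
in $\mathcal U$.
\end{lemma}

\begin{proof}
By cobordism, the count is invariant under homotopies of the disc which
keep its boundary in $\mathcal U$. It remains to show that the count over a
sphere in $\mathcal J\times X$ vanishes. This is clear if $\pi_2(X)=0$. In
general we may assume that $J$ is constant and generic along the sphere.
The count is then the intersection number of the sphere with $A$,
multiplied by the genus one Gromov-Witten invariant of $A$. This invariant
vanishes for a K3 surface, which can be deformed to a K\"ahler surface
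without curves.
\end{proof}

Since $\mathcal U$ is path connected, we get

\bigskip

\NI \textbf{Observation B.} Let $\{g_t\}$ be a loop in $\Symp_0(X,\omega)$
with contractible orbits. Then the linking number of the loop
$(g_{t*}J,g_t(p))$ is the same for all $(J,p)\in\mathcal U$.

\bigskip

The following lemma is the reason for using balls of capacity one.

\begin{lemma}\label{monotone}
If $e:B\to X$ is a symplectic embedding and $J=e_*i$ on $e(B)$, then
$(J,e(0))\in\mathcal U$.
\end{lemma}

\begin{proof}
By monotonicity, a nonconstant closed curve through $e(0)$ has area at
least $1$ inside $e(B)$. It cannot be contained in $e(B)$, so its total
area exceeds $\omega(A)$.
\end{proof}

Let $\mathcal U'\subset\mathcal U$ consist of the pairs $(J,p)$ such that
$J$ is the product complex structure on the collar $U'$ and
$p\in U\setminus U'$. For such $J$ the collar is foliated by $A$-curves.
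Since $A\cdot A=0$, positivity of intersections confines every $A$-curve
through a point of $U\setminus U'$ to $U\setminus U'$. Therefore the circle
acts on $\mathcal U'$: apply the flow of $\mu$ to $p$ and to $J|_U$, and
leave $J$ unchanged outside $U$.

\begin{lemma}\label{orbit}
Every orbit of this action has linking number $\varepsilon$, where
$\varepsilon=\pm1$ is a universal sign. An orbit traversed $k$ times has
linking number $\varepsilon k$.
\end{lemma}

\begin{proof}
All curves through $p$ lie where $J$ can be perturbed freely. So the
dimension count above shows that $\mathcal U'$ is path connected, and it
suffices to treat one orbit.

Let $z$ be the coordinate on $\T^2$. Choose a function
$\chi(|w|)\geqslant0$ which equals $1$ near $w=0$ and vanishes on $U'$. For
small $a\in\C$, let $J_a$ be the tame structure which is independent of $a$
outside $U$ and whose $(1,0)$-forms on $U$ are spanned by
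$$dz\qquad\mbox{and}\qquad dw-a\,\chi(|w|)\,d\bar z.$$
Rotating $w$ by $e^{i\theta}$ takes $J_a$ to $J_{e^{i\theta}a}$. Let
$p=(0,0)$.

The projection $U\to\T^2$ is $J_a$-holomorphic and has degree one on an
$A$-curve. Hence an $A$-curve through $p$ is the graph of a function
$w:\T^2\to\C$ with
$$\partial w/\partial\bar z=a\,\chi(|w|),\qquad w(0)=0.$$
Integration over $\T^2$ gives $a=0$, and then $w=0$. The linearized problem
at this solution is
$$(\dot w,\dot a)\mapsto(\partial\dot w/\partial\bar z-\dot a,\ \dot w(0)),$$
which is an isomorphism. Thus the circle $\{(J_a,p)\mid|a|=a_0\}$ is an
orbit in $\mathcal U'$, and the disc $|a|\leqslant a_0$ carries exactly one
torus through $p$, cut out transversally. The last assertion follows from
the additivity of the count.
\end{proof}

\section{Proof of Theorem \ref{weinstein}}\label{proofweinstein}

Let $\xi$ be the Liouville field of $W$ and $\xi^s$ its flow. The skeleton
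$\Sk=\bigcap_{s>0}\xi^{-s}(W)$ is a disjoint union
$$\Sk=\Gamma\cup L_1\cup\dots\cup L_n.$$
Here $\Gamma$ is the skeleton of the 1-handlebody, a finite graph with
smooth edges. The Lagrangian plane $L_j$ consists of the core of the $j$-th
2-handle and the negative Liouville cylinder over its attaching knot. It is
properly embedded in the open set $N_j=M\setminus(\Sk\setminus L_j)$.

By assumption, some box in the boundary of the 1-handlebody meets the
attaching link only in a zigzag of the $j$-th knot. The negative Liouville
cylinder over this box is a zigzag end for $L_j$. So $L_j$ is weightless in
$N_j$ by Proposition \ref{weightless}.

\bigskip

\NI \textbf{Step 1: shrinking $\psi$.} For $s\geqslant0$ let
$\psi_s=\xi^{-s}\psi\,\xi^s$ on $\xi^{-s}(W)$, extended by the identity. If
$\psi^*\lambda-\lambda=dh$, then $\psi_s^*\lambda-\lambda=dh_s$ with
$h_s=e^{-s}h\circ\xi^s$. The path $\psi_s$ is generated by the vector field
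$\psi_{s*}\xi-\xi$, whose Hamiltonian is $-h_s\circ\psi_s^{-1}$. Hence
$\psi_{s'}\psi_s^{-1}$ is Hamiltonian, and
\begin{equation}\label{eq:cauchy}
\rho(\psi_{s'}\psi_s^{-1})\leqslant e^{-s}\osc h\qquad
\mbox{for }s'\geqslant s.
\end{equation}

Put
$$\mathcal C=\{f\in\Ham(M,\omega)\mid\rho([\psi_s,f])\to0
\mbox{ as }s\to\infty\}.$$
We will show that $\mathcal C=\Ham(M,\omega)$. This implies the theorem.
Indeed, for every $f$ we have
$$\rho([\psi_s,f])\leqslant\rho([\psi_{s'},f])+
2\rho(\psi_{s'}\psi_s^{-1}).$$
Letting $s'\to\infty$ and using (\ref{eq:cauchy}) gives
$r(\psi_s)\leqslant2e^{-s}\osc h$.

\bigskip

\NI \textbf{Step 2: reduction to a local statement.} The norm $\rho$ is
invariant under conjugation by symplectomorphisms, and
$[\psi_s,fg]=[\psi_s,f]\cdot f[\psi_s,g]f^{-1}$. So $\mathcal C$ is a
subgroup. It is Hofer-closed, because each function
$f\mapsto\rho([\psi_s,f])$ is 2-Lipschitz.

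Let $\mathfrak c$ be the set of $H\in C^\infty(M)$ whose flow lies in
$\mathcal C$. It is closed in the uniform norm. It is a linear subspace,
because $(\phi_F^{t/n}\phi_G^{t/n})^n$ is at Hofer distance $O(1/n)$ from
$\phi_{F+G}^t$. Let $\Omega$ be the union of the open sets $O\subset M$
with $C_c^\infty(O)\subset\mathfrak c$. Then $\Omega$ is invariant under
$\mathcal C$, and $C_c^\infty(\Omega)\subset\mathfrak c$ by a partition of
unity.

Every Hamiltonian diffeomorphism is a Hofer limit of products of autonomous
ones. It therefore suffices to prove that $\Omega=M$. The argument follows
Usher's treatment of the rigid locus \cite{U1}.

\bigskip

\NI \textbf{Step 3: every point $x\in M$ lies in $\Omega$.}

\smallskip

\NI \textbf{Case 1.} $x\notin\Sk$. A Hamiltonian supported away from $\Sk$
has support disjoint from that of $\psi_s$ for large $s$. So $x\in\Omega$.

\smallskip

\NI \textbf{Case 2.} $x\in L_j$. Choose $f\in\Ham_c(N_j)$ with
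$x\notin f(L_j)$, and a neighbourhood $O\subset N_j$ of $x$ which misses
$f(L_j)$. Since $L_j$ is weightless, for every $\ep>0$ there is
$g\in\Ham_c(N_j)$ with $\rho(g)<\ep$ and $g(L_j)=f(L_j)$. Then $g(\Sk)$
misses $O$.

If $H\in C_c^\infty(O)$, then $H\circ g\in\mathfrak c$ by Case 1. Its flow
$g^{-1}\phi_H^tg$ is within $2\ep$ of $\phi_H^t$. As $O$ does not depend on
$\ep$ and $\mathcal C$ is closed, $H\in\mathfrak c$. So $x\in\Omega$.

\smallskip

\NI \textbf{Case 3.} $x\in\Gamma$. A function vanishing on $\Gamma$ is a
uniform limit of functions supported away from $\Gamma$. It therefore lies
in $\mathfrak c$ by the first two cases. If $x$ is interior to an edge,
choose such a function $H$ with $X_H(x)$ not tangent to the edge. For small
$t>0$ the point $\phi_H^t(x)$ is off $\Gamma$, hence in $\Omega$. By
invariance $x\in\Omega$.

Only the finitely many vertices remain. The same argument applies to them,
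using functions which vanish at the vertices and have nonzero differential
at $x$. This completes the proof of Theorem \ref{weinstein}. \qed

\section{Proof of Theorems \ref{torus} and \ref{k3}}\label{prooftorus}

Both theorems follow from the next statement.

\begin{theorem}\label{general}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold containing
disjoint symplectic copies $U_1,\dots,U_m$ of $U$. Let $M$ be the blow-up
of $X$ along symplectic embeddings $e_i:B\to{\rm int}\,U_i$, and let
$\tau_1,\dots,\tau_m\in\Symp(M)$ be the corresponding twists.
\begin{itemize}
\item[(1)] The $\tau_i$ commute and are smoothly isotopic to the identity.
For every $\phi$ in the group they generate, the infimum of $r$ on the
coset $\Ham(M)\,\phi$ is zero.
\item[(2)] Suppose that $[\omega]$ is integral, that $(*)$ holds, and that
the core tori of all the $U_i$ lie in the same class $A$. If
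$\tau_1^{k_1}\cdots\tau_m^{k_m}\in\Symp_0(M)$, then $k_1=\dots=k_m$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The twists have disjoint supports, and they are smoothly trivial by
Lemma \ref{smooth}. For $\phi=\tau_i$ the last claim follows from
Proposition \ref{compress} and Theorem \ref{weinstein}. It passes to
products and inverses, since $r$ is symmetric and subadditive and
$\Ham(M)$ is normal in $\Symp(M)$.

(2) Put $\Psi=\tau_1^{k_1}\cdots\tau_m^{k_m}$. It is supported in the
collars $U_i'$, so we may also regard it as a symplectomorphism of $X$. We
join it to the identity of $X$ in two ways.

The first path is the flow $R_t$ of the Hamiltonian which equals
$k_ih_R(\mu)$ on each $U_i$ and vanishes elsewhere. It rotates
$U_i\setminus U_i'$ through $k_i$ full turns.

For the second path, let $E_1,\dots,E_m\subset M$ be the exceptional
spheres. They have area $1$ and the form on $M$ is integral, so their
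classes cannot degenerate. For every tame $J$ on $M$, each class therefore
has a unique embedded $J$-holomorphic representative, and these are
disjoint. Consider the subgroup of $\Symp(M)$ consisting of maps which
preserve each $E_i$ and act near it by an element of $U(2)$. Its inclusion
into the group of symplectomorphisms fixing the classes $[E_i]$ is a weak
homotopy equivalence. This is \cite[Lemmas 2.3 and 2.4]{LPi}; the lemmas
are stated there for one sphere, and their proofs apply unchanged to
several disjoint ones.

Consequently $\Psi$ is joined to the identity within this subgroup. Blowing
down, we get a path $f_t$ in $\Symp_0(X)$ with
$$f_0=id,\qquad f_1=\Psi,\qquad f_t\circ e_i=e_i\circ u_i(t),\quad
u_i(t)\in U(2).$$

Let $\{g_t\}$ be the loop formed by $\{R_t\}$ and the reverse of
$\{f_t\}$. The orbit of $p_i=e_i(0)$ lies in a disc in $U_i$, so the orbits
of this loop are contractible. Choose $J\in\mathcal J$ which is standard on
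every ball $e_i(B)$ and is the product structure on every collar. By Lemma
\ref{monotone}, $(J,p_i)\in\mathcal U$.

Fix $i$, and compare the loop $\ell_i=(g_{t*}J,g_t(p_i))$ with the
following loop $\ell_i'$. During the first half, $\ell_i'$ runs $k_i$ times
around the orbit of $(J,p_i)$ under the circle action associated with
$U_i$. During the second half it stays at $(J,p_i)$.

At each time $t$ the two loops have the same point $g_t(p_i)$, and both
almost complex structures are standard on the ball $g_t\circ e_i$.
Interpolate between the two structures pointwise, using the convex
structure on tame almost complex structures given by the Cayley transform.
The interpolation remains standard on this ball, so it stays in
$\mathcal U$ by Lemma \ref{monotone}. Lemmas \ref{welldefined} and
\ref{orbit} now give
$$\lk(\ell_i)=\lk(\ell_i')=\varepsilon k_i.$$
By Observation B, the left hand side does not depend on $i$.
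\end{proof}

Take $m=k+1$, and let $G$ be generated by $\tau_1,\dots,\tau_k$. Whenever
the hypotheses of (2) hold, $G\cong\Z^k$ and $G$ has properties (i) and
(ii). It remains to construct $X$. Fix $R$ as in Lemma \ref{ball}.

\bigskip

\NI \textbf{Proof of Theorem \ref{torus}.} Let $X=\T^2\times(\C/l\Z^2)$
with the standard form. Here the integer $l$ is so large that the second
factor contains $m$ disjoint round discs of area $R$. Let $U_i$ be the
product of $\T^2$ with the $i$-th disc. The form is integral and
$\pi_2(X)=0$, so Theorem \ref{general} applies.

Take for $e_i$ translates of the linear embedding of Lemma \ref{ball}. They
are all holomorphic for one translation invariant complex structure
compatible with $\omega$, and this structure makes $X$ an abelian surface.
The symplectic blow-up along balls which are both symplectic and
holomorphic is the complex blow-up with a K\"ahler form \cite{MP}. \qed

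\bigskip

\NI \textbf{Proof of Theorem \ref{k3}.} Let $X$ be an elliptic K3 surface
with irreducible fibres in class $A$ and with a section $\sigma$. The class
$\sigma+3A$ is ample, and a K\"ahler form in this class gives $A$ area $1$.
A smooth fibre has a neighbourhood symplectomorphic to the product of
$\T^2$ with a small disc. Add to the form the pull-back of a nonnegative
compactly supported 2-form on this disc whose integral is a large integer.
The new form is integral and deformation equivalent to the old one, and the
neighbourhood now contains $m$ disjoint copies of $U$. Apply Lemma
\ref{ball} and Theorem \ref{general}. \qed

\section{The identity component}\label{identity}

Our results leave the following question open.

\begin{question}
Does Conjecture \ref{bic} hold for all closed symplectic $4$-manifolds? In
particular, does it hold for blow-ups of linear $4$-tori?
\end{question}

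Here is a test case. Take a linear 4-torus, a small ball in it, and a
noncontractible loop of translations. Correct the loop by a Hamiltonian
isotopy so that the ball stays fixed. The corrected isotopy lifts to the
blow-up and has nonzero flux. It ends at a map which drags the exceptional
sphere around the torus.

We do not know whether this map is bounded. The proof of Theorem
\ref{weinstein} needs the support to shrink, at finite Hofer cost, to a
weightless set. For the twists this was achieved in Proposition
\ref{compress}, where it was essential that the capacity of the ball equals
the area of the torus. We have no such construction for a map which
transports a ball of definite size.

\end{document}
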